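\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\flags}{\hat{\mathrm{Fl}}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\Wa}{\hat{W}}
\newcommand{\TR}{{T_{\mathbb{R}}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bK}{\hat{\mathbb{K}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bpsi}{\bar{\psi}}
\newcommand{\pair}[2]{\langle #1\,,\,#2\rangle}

\begin{document}
\title[A short proof of the coproduct formula]{A short proof of the coproduct formula in affine Schubert calculus}
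\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam, Lee, and Shimozono expanded the coproduct of a Schubert class of the affine flag variety using affine Stanley classes. We derive their formula in integral torus-equivariant cohomology, for every complex reductive group, from the Bruhat decomposition and one base change. The same base change gives both of their formulae in $K$-theory.
\end{abstract}

\maketitle

\section{Introduction}
Fix a connected complex reductive group $G$, a Borel subgroup $B$, and a maximal torus $T\subset B$, with Weyl group $W$. Choose a maximal compact subgroup $K$ in which $\TR=K\cap T$ is a maximal torus. The affine flag variety $\flags$ of $G$ is homeomorphic to $LK/\TR$, and the affine Grassmannian $\gr$ to the based loop group $\Omega K$. Consider the maps
$$
m:\Omega K\times \flags\to\flags,\quad (\gamma,x)\mapsto \gamma x,
\qquad\qquad
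\varphi:\Omega K\to\flags,\quad \gamma\mapsto\gamma\TR .
$$
All cohomology has integer coefficients, and $S=H_T^*(\pt)$. Pulling back along $m$ defines the coaction
$$
\Delta: H^*_T(\flags)\to H^*_T(\gr)\otimes_S H^*_T(\flags).
$$
For $w$ in the affine Weyl group $\Wa$, let $\xi^w\in H_T^*(\flags)$ be the Schubert class and $F^w=\varphi^*(\xi^w)$ the affine Stanley class. The Schubert classes of $G/B$ are written $\xi^v_{G/B}$. The notation $w\doteq uv$ means that $w=uv$ and $\ell(w)=\ell(u)+\ell(v)$. Our purpose is to give a short proof of the following theorem of Lam, Lee, and Shimozono.

\begin{thm}[{\cite[Theorem 1.1]{LLS}}]\label{T:main}
For every $w\in\Wa$,
\begin{equation}\label{E:coprod}
\Delta(\xi^w)=\sum_{\substack{u,v\in\Wa\\ w\doteq uv}}F^u\otimes\xi^v .
\end{equation}
The projection $p:\flags\to\gr$ and the evaluation $\ev_1:LK/\TR\to K/\TR=G/B$ induce an $S$-algebra isomorphism $H^*_T(\gr)\otimes_S H^*_T(G/B)\cong H^*_T(\flags)$, under which
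\begin{equation}\label{E:decomp}
\xi^w=\sum_{\substack{u\in\Wa,\ v\in W\\ w\doteq uv}}F^u\otimes\xi^v_{G/B}.
\end{equation}
These statements also hold non-equivariantly.
\end{thm}

The idea is as follows. The coefficient of $\xi^v$ in $\Delta(\xi^w)$ is the integral of $\xi^w$ over the translate $\gamma X_v$ of a Schubert variety, taken in the family parametrized by $\gamma\in\Omega K$. Since $X_v$ is $T$-stable, this family is pulled back along $\varphi$ from a family over $\flags$. There the integral can be read off from the Bruhat decomposition: it is $\xi^u$ if $w\doteq uv$, and zero if there is no such $u$.

The proof in \cite{LLS} localizes at torus-fixed points and computes in the affine nilHecke ring. It depends on the isomorphism between the homology of $\gr$ and the Peterson subalgebra, and on the Schubert basis of that subalgebra \cite{Pet,LSS}. Our proof of Theorem~\ref{T:main}, in Section~\ref{sec:Schubert}, uses none of these. In Section~\ref{sec:K} the same argument gives the $K$-theoretic formulae of \cite{LLS} (Theorem~\ref{T:K}). There we quote the construction of the Schubert bases by Kostant and Kumar \cite{KK}, but the Peterson subalgebra again plays no role.

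Coproducts given by length-additive factorizations have a longer history. Peterson introduced one on the cohomology of a Kac--Moody flag variety, and Kitchloo \cite{Ki} proved that it describes the Hopf structure on the image of this ring in the cohomology of the group. Xiong \cite{X} treated the action of $G$ on $G/B$, also equivariantly, by means of divided differences; see \cite{LXZ} for oriented cohomology theories. Besides \cite{LLS}, these are the closest precedents for this note. Our tools are classical. The operators $A_v$ below are the divided difference operators of \cite{BGG,D}, realized by correspondences as in \cite{Gi}. Lemma~\ref{L:conv} is their well-known action on Schubert classes, and its proof extends the one given for simple reflections in \cite[\S4]{Ki}. What we add is the observation that base change along $\varphi$ (Proposition~\ref{P:base}) reduces the whole theorem to this lemma.

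\section{Loop groups and the equivariant cohomology of the affine flag variety}\label{sec:prelim}
This section fixes notation and lists the standard facts that we use.

\subsection{Bruhat decomposition}
See \cite[Chapter 8]{PS} and \cite[Chapters 5, 7, 13]{Ku} for this material. Let $\cG=G(\C((z)))$, and let $\cI\subset G(\C[[z]])$ be the preimage of $B$, so that $\flags=\cG/\cI$. Let $LK\subset\cG$ be the group of polynomial loops $S^1\to K$, and $\Omega K$ the subgroup with $\gamma(1)=1$. We have $\cG=LK\cdot\cI$ and $LK\cap\cI=\TR$, and there are homeomorphisms $\flags\cong LK/\TR$ and $\gr\cong LK/K\cong\Omega K$. Equivariance always refers to $\TR$, which acts on $\flags$ by left translation and on $\Omega K$ by conjugation.

We take $\Wa=\mathrm{Hom}(\C^*,T)\rtimes W$. This is a Coxeter group if $G$ is semisimple and simply-connected, and an extended affine Weyl group in general. (To keep only the Coxeter subgroup, restrict all formulae to identity components.) The space $\flags$ is the disjoint union of the cells $\cI w\cI/\cI\cong\C^{\ell(w)}$ for $w\in\Wa$. Their closures are the Schubert varieties $X_w$. Double cosets multiply as follows.
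\begin{enumerate}
\item[(B1)] If $\ell(uv)=\ell(u)+\ell(v)$, then multiplication $\cI u\cI\times_{\cI}\cI v\cI\to\cI uv\cI$ is bijective.
\item[(B2)] Otherwise, $\cI u\cI v\cI$ is a finite union of double cosets $\cI x\cI$ with $\ell(x)<\ell(u)+\ell(v)$.
\end{enumerate}

\subsection{Integration along fibers}
Let $\pi:E\to Y$ be an equivariant fiber bundle whose fiber $V$ is an irreducible complex projective variety, with the torus and the transition functions acting algebraically on fibers. Integration along the fibers is the map $\pi_*:H^*_T(E)\to H_T^{*-2\dim V}(Y)$ given by the top row of the Leray spectral sequence \cite[\S8]{BH}, \cite[\S3]{Ki}. It uses only the fundamental class of $V$, so $V$ may be singular. When $Y$ is a point we write $\int_V$. The following properties hold.
\begin{enumerate}
\item[(I1)] The map $\pi_*$ is $H_T^*(Y)$-linear and commutes with base change along equivariant continuous maps $Y'\to Y$.
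\item[(I2)] If $\pi$ is a morphism of irreducible projective varieties, then $\int_E=\int_Y\circ\,\pi_*$.
\item[(I3)] Let $f:V\to V'$ be a surjective equivariant morphism of irreducible projective varieties. Then $\int_V\circ f^*$ equals $\int_{V'}$ if $f$ is birational, and is zero if $\dim V'<\dim V$.
\end{enumerate}

\subsection{Schubert bases}
Since $\flags$ is paved by $T$-stable affine cells, a class in $H_T^*(\flags)$ is determined by its integrals over the $X_u$. The Schubert classes form the dual basis:
\begin{equation}\label{E:dual}
\int_{X_u}\xi^w=\delta_{u,w}.
\end{equation}
The classes $\xi^v_{G/B}$ are defined in the same way. As $\gr$ is also paved, the K\"unneth formula identifies $H_T^*(\Omega K\times\flags)$ with $H^*_T(\gr)\otimes_S H^*_T(\flags)$, and similarly for $G/B$. Tensor products are completed, so that every element has a unique expansion $\sum_v c_v\otimes\xi^v$, possibly infinite. By \eqref{E:dual}, the coefficient $c_v$ is obtained by applying $1\otimes\int_{X_v}$. By (I1), this operation is integration along the fibers of $\Omega K\times X_v\to\Omega K$.

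\section{Affine Schubert classes}\label{sec:Schubert}

\subsection{Coaction}
Let $V$ be an irreducible projective $T$-variety with an equivariant morphism $b:V\to\flags$. Form the bundle $Z_V=LK\times_{\TR}V$, with its two maps to $\flags$,
$$
\pi[g,x]=g\TR,\qquad \mu[g,x]=g\,b(x).
$$
Both are equivariant for left translation on $LK$. Define the operator $A_V=\pi_*\mu^*$ on $H_T^*(\flags)$.

\begin{prop}\label{P:base}
For all $\xi\in H_T^*(\flags)$, we have $\bigl(1\otimes\int_V b^*\bigr)\Delta(\xi)=\varphi^*(A_V\xi)$.
\end{prop}
\begin{proof}
Put $j(\gamma,x)=[\gamma,x]$ and consider the diagram
$$
\begin{CD}
\Omega K\times V @>{j}>> Z_V @>{\mu}>> \flags\\
@V{\pr}VV @VV{\pi}V\\
\Omega K @>{\varphi}>> \flags
\end{CD}
$$
The map $j$ is equivariant, because $[t\gamma t^{-1},tx]=[t\gamma,x]$ for $t\in\TR$. It covers $\varphi$ and is an isomorphism on each fiber, so the square is Cartesian. The top row composes to $m\circ(1\times b)$. Hence (I1) gives $\varphi^*\pi_*\mu^*\xi=\pr_*(1\times b)^*m^*\xi$, as claimed.
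\end{proof}

\subsection{Convolution with a Schubert variety}
Write $A_v$ for $A_V$ when $b$ is the inclusion of $V=X_v$.

\begin{lem}\label{L:conv}
For $v,w\in\Wa$, we have $A_v\xi^w=\xi^u$ if $w\doteq uv$, and $A_v\xi^w=0$ if there is no such $u$.
\end{lem}
\begin{proof}
Since $X_v$ is $\cI$-stable, $Z_{X_v}=\cG\times_{\cI}X_v$. For $u\in\Wa$, the preimage $Z=\pi^{-1}(X_u)$ is therefore an irreducible projective variety of dimension $\ell(u)+\ell(v)$. It has the dense open subset $\cI u\cI\times_{\cI}\cI v\cI/\cI$, on which $\mu$ is multiplication. By (B1) and (B2), $\mu$ maps $Z$ birationally onto $X_{uv}$ if the lengths of $u$ and $v$ add, and onto a variety of smaller dimension if they do not. Now (I1)--(I3) give
$$
\int_{X_u}A_v\xi^w=\int_Z\mu^*\xi^w=
\begin{cases}1&\text{if $w\doteq uv$,}\\ 0&\text{otherwise,}\end{cases}
$$
and the lemma follows from \eqref{E:dual}.
\end{proof}

\subsection{Coproduct formula}\label{ssec:proof}
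\begin{proof}[Proof of Theorem~\ref{T:main}]
By Proposition~\ref{P:base}, the coefficient of $\xi^v$ in $\Delta(\xi^w)$ is $\varphi^*(A_v\xi^w)$. By Lemma~\ref{L:conv}, this is $F^u$ if $w\doteq uv$, and zero if there is no such $u$. This proves \eqref{E:coprod}.

Let $\iota:G/B=K/\TR\to\flags$ be the inclusion of constant loops. The map
$$
m\circ(1\times\iota):\Omega K\times K/\TR\to LK/\TR
$$
is an equivariant homeomorphism. Its inverse is $g\TR\mapsto(g\,g(1)^{-1},\,g(1)\TR)$, which is $(p,\ev_1)$. Thus $c\otimes c'\mapsto p^*c\cup\ev_1^*c'$ is an algebra isomorphism, with inverse $(1\otimes\iota^*)\circ\Delta$. The map $\iota$ identifies the Schubert varieties of $G/B$ with the $X_v$ for $v\in W$. So by \eqref{E:dual}, $\iota^*\xi^v$ is $\xi^v_{G/B}$ for $v\in W$ and zero for $v\notin W$. Applying $1\otimes\iota^*$ to \eqref{E:coprod} gives \eqref{E:decomp}.

Forgetting the torus action commutes with pullbacks and preserves Schubert classes, which gives the non-equivariant statements.
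\end{proof}

\section{$K$-theory}\label{sec:K}
As in \cite{KK}, $K_T^*$ denotes equivariant topological $K$-theory, defined on $\flags$ and $\gr$ as the inverse limit over finite unions of Schubert varieties. We write $R(T)=K_T^*(\pt)$. The pavings again give the K\"unneth formula, and hence the coaction $\Delta$. For a bundle with \emph{smooth} projective fibers, $\pi_*$ is the fiberwise Euler characteristic \cite{AS}. It satisfies (I1) and is compatible with composition of bundles. The proof of Proposition~\ref{P:base} used only (I1), so that proposition holds in $K$-theory for smooth $V$.

Until Section~\ref{ssec:reductive} we take $G$ semisimple and simply-connected, which is also the setting of \cite[Sections 2--4]{LLS}.

\subsection{Schubert bases}
For a simple reflection $s_i\in\Wa$ we have $X_{s_i}=K_i/\TR\cong\PP^1$, where $K_i\subset LK$ is a compact subgroup. The operator $y_i=A_{X_{s_i}}$ on $K_T^*(\flags)$ is the Demazure operator. Put $T_i=y_i-1$, and let $\bK_0$ be the ring of operators generated by the $y_i$. For $a\in\bK_0$ and $\psi\in K_T^*(\flags)$, let $\pair{a}{\psi}\in R(T)$ be the restriction of $a\psi$ to the base point. We quote the following from \cite[\S\S2--3]{KK}; see \cite{LSS} for the small torus $T$, and \cite[Lemma A.3]{LSS} for the relation between $y_w$ and $T_v$.
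\begin{enumerate}
\item[(K1)] We have $y_i^2=y_i$. Both the $y_i$ and the $T_i$ satisfy the braid relations. Their products $y_w$ and $T_w$ along a reduced word for $w$ satisfy $y_w=\sum_{v\le w}T_v$.
\item[(K2)] The map $\psi\mapsto(\pair{y_w}{\psi})_{w}$ is an isomorphism $K_T^*(\flags)\to\prod_{w\in\Wa}R(T)$. The same holds for a finite union of Schubert varieties, with $w$ running over its cells.
\end{enumerate}
The structure sheaf classes $\psi^w$ and the ideal sheaf classes $\bpsi^w$ are defined, as in \cite[Section 4]{LLS}, by
$$
\pair{T_v}{\psi^w}=\delta_{v,w},\qquad \pair{y_v}{\bpsi^w}=\delta_{v,w},
$$
and similarly for $G/B$. (The choice of sign for weights does not affect the formulae below, whose coefficients are integers.) Put $G^w=\varphi^*(\psi^w)$ and $\bar G^w=\varphi^*(\bpsi^w)$. If $*$ denotes the Demazure product, then (K1) gives
\begin{equation}\label{E:Hecke}
y_uy_v=y_{u*v},\qquad T_uT_v=(-1)^{\ell(u)+\ell(v)-\ell(u*v)}\,T_{u*v}.
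\end{equation}

\subsection{Coproduct formula}
We apply Proposition~\ref{P:base} to Bott--Samelson varieties in place of Schubert varieties.

\begin{lem}\label{L:Kbase}
For $a\in\bK_0$ and $\psi\in K_T^*(\flags)$, we have $\bigl(1\otimes\pair{a}{\cdot}\bigr)\Delta(\psi)=\varphi^*(a\psi)$.
\end{lem}
\begin{proof}
By linearity we may assume $a=y_{i_1}\cdots y_{i_n}$. For $\bi=(i_1,\dots,i_n)$, let
$$
V_\bi=K_{i_1}\times_{\TR}\cdots\times_{\TR}K_{i_n}/\TR
$$
be the Bott--Samelson variety, a smooth projective variety, and let $b$ be multiplication. Put $\bi'=(i_1,\dots,i_{n-1})$. The map $[g,k_1,\dots,k_n]\mapsto[gk_1\cdots k_{n-1},k_n]$ commutes with $\mu$, and it identifies $Z_{V_\bi}\to Z_{V_{\bi'}}$ with the pullback of $\pi:Z_{V_{(i_n)}}\to\flags$ along $\mu:Z_{V_{\bi'}}\to\flags$. By (I1), $A_{V_\bi}=A_{V_{\bi'}}\,y_{i_n}$, so $A_{V_\bi}=a$ by induction. Restricting to the fiber of $\pi$ over the base point gives
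\begin{equation}\label{E:BS}
\int_{V_\bi}b^*\psi=\pair{a}{\psi}.
\end{equation}
The lemma is now Proposition~\ref{P:base} for $V=V_\bi$.
\end{proof}

\begin{thm}[{\cite[Section 4]{LLS}}]\label{T:K}
For every $w\in\Wa$,
$$
\Delta(\psi^w)=\sum_{u*v=w}(-1)^{\ell(u)+\ell(v)-\ell(w)}\,G^u\otimes\psi^v,
\qquad
\Delta(\bpsi^w)=\sum_{u*v=w}\bar G^u\otimes\bpsi^v .
$$
The maps $p$ and $\ev_1$ induce an isomorphism $K_T^*(\gr)\otimes_{R(T)}K_T^*(G/B)\cong K_T^*(\flags)$, under which
$$
\psi^w=\sum_{\substack{u*v=w\\ v\in W}}(-1)^{\ell(u)+\ell(v)-\ell(w)}\,G^u\otimes\psi^v_{G/B},
\qquad
\bpsi^w=\sum_{\substack{u*v=w\\ v\in W}}\bar G^u\otimes\bpsi^v_{G/B}.
$$
These statements also hold non-equivariantly.
\end{thm}
\begin{proof}
By Lemma~\ref{L:Kbase}, the coefficient of $\psi^v$ in $\Delta(\psi^w)$ is $\varphi^*(T_v\psi^w)$. By \eqref{E:Hecke},
$$
T_v\psi^w=\sum_u\pair{T_uT_v}{\psi^w}\,\psi^u=\sum_{u\,:\,u*v=w}(-1)^{\ell(u)+\ell(v)-\ell(w)}\,\psi^u .
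$$
This proves the first formula. Replacing $T_v$ by $y_v$ proves the second. For a word in the generators of $W$, the map $b$ factors through $G/B$. So \eqref{E:BS} shows that $\iota^*$ sends $\psi^v$ and $\bpsi^v$ to the corresponding classes of $G/B$ if $v\in W$, and to zero if not. The remaining assertions follow as in Section~\ref{ssec:proof}.
\end{proof}

\subsection{Reductive groups}\label{ssec:reductive}
Theorem~\ref{T:K} holds for every reductive $G$. Let $G'$ be the simply-connected cover of the derived group, $T'$ its maximal torus, and $C$ the connected center of $G$. The identity component of $\flags$ is the affine flag variety of $G'$. Because of the paving, a change of torus alters the $K$-theory of a finite union of Schubert varieties only by extension of scalars. Hence (K1) and (K2) hold on this component for $T'\times C$. They descend to $T$, since $R(T'\times C)$ is free over $R(T)$.

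The other components are the right translates of this one by the elements $\tau\in\Wa$ of length zero. Right multiplication by $\tau$ is an $LK$-equivariant automorphism of $\flags$ taking $X_u$ to $X_{u\tau}$. Its pullback $y_\tau=T_\tau$ is the operator $A_V$ for the point $V=X_\tau$. We have $y_\tau y_{\tau'}=y_{\tau\tau'}$, and $y_\tau y_i=y_jy_\tau$ when $\tau s_i=s_j\tau$. Adjoin these operators to $\bK_0$, and set $u*\tau=u\tau$ and $\tau*u=\tau u$. Then (K1), (K2), and \eqref{E:Hecke} hold for all of $\Wa$. Allowing $\tau$ as a letter of $\bi$, with $K_\tau=\tau\TR$, the two proofs above apply unchanged.

\section{Examples}

\subsection{Type $A$ in cohomology}
Take $G=\mathrm{SL}(3)$ and $w=s_2s_1$. The class $A_v\xi^w$ is nonzero only for $v=\id$, $s_1$, $s_2s_1$, where it equals $\xi^{s_2s_1}$, $\xi^{s_2}$, $1$ respectively. Therefore
$$
\xi^{s_2s_1}=F^{s_2s_1}\otimes1+F^{s_2}\otimes\xi^{s_1}_{G/B}+1\otimes\xi^{s_2s_1}_{G/B}.
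$$

\subsection{Type $A$ in $K$-theory}
For the same $w$, we have $T_1\psi^w=\psi^{s_2}-\psi^{s_2s_1}$ and $T_2T_1\psi^w=1-\psi^{s_2}$, and $T_v\psi^w=0$ for all other $v\ne\id$. Therefore
$$
\psi^{s_2s_1}=G^{s_2s_1}\otimes1+(G^{s_2}-G^{s_2s_1})\otimes\psi^{s_1}_{G/B}+(1-G^{s_2})\otimes\psi^{s_2s_1}_{G/B}.
$$
After forgetting the torus action, both expansions agree with those in \cite[Section 6]{LLS}.

\end{document}
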